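\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\begin{document}

\title{Locally Toroidal Polytopes of Type $\{3,4,3,3,4\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monson and Schulte obtained locally toroidal regular polytopes of rank $6$ by reducing Coxeter groups modulo an odd prime, and identified their universal covers for the prime $3$. For the type $\{3,4,3,3,4\}$ we let the two toroids vary independently, and classify the finite universal polytopes up to an explicit list of $41$ pairs of type vectors. Outside two known families there are only finitely many. We also find new finite examples, two of which involve $PSL_2(11)$. The main tool is an analogue of the Davis complex in which polygons may have an odd number of sides.
\end{abstract}

\section{Introduction and Notation}
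\label{intro}

Gr\"unbaum \cite{Gru} asked for a classification of the locally toroidal regular polytopes. This has come to mean deciding which of the universal polytopes with prescribed toroidal or spherical facets and vertex-figures are finite. In rank $6$ there are three Schl\"afli types, up to duality. For each of them McMullen and Schulte gave a list of finite examples, conjectured to be complete (see \cite{McS}, \cite[12C--E]{arp} and \cite{SW}). Monson and Schulte \cite[\S 4]{monsch3} constructed finite polytopes of all three types with toroids of type $(p,0,0,0)$, for every odd prime $p$, and determined the groups of the universal polytopes when $p=3$. They treated composite moduli in \cite{monschmod}. Later Pasechnik \cite{Pas} corrected the list for the type $\{3,3,4,3,3\}$.

Our goal is to treat the universal polytopes
$$\mathcal{U}_{\mathbf{s},\mathbf{t}} := \{\,\{3,4,3,3\}_{\mathbf{s}}\,,\,\{4,3,3,4\}_{\mathbf{t}}\,\}$$
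for arbitrary type vectors. When $\mathbf{t}$ is even, the twisting method of \cite{McS} often reduces the problem to a Coxeter group. The difficulty lies with odd $\mathbf{t}$, and above all with the infinite series in which one toroid is small. In Section~\ref{crit} we prove a criterion for infiniteness which applies to odd parameters, and in Section~\ref{large} we use it for all vertex-figures with parameter at least $4$. Smaller vertex-figures are considered in Section~\ref{small}, and the smallest facets in Section~\ref{smallest}. Section~\ref{other} contains an application to the type $\{3,3,4,3,3\}$.

Let us set up some notation, referring to \cite{arp} for background. Throughout, $K=\langle\rho_0,\ldots,\rho_5\rangle$ is the Coxeter group $[3,4,3,3,4]$; this is the group $K$ of \cite{monsch3}, with its generators in dual order. Let $\Lambda$ be the lattice of vectors in $\mathbb{Z}^4$ with even coordinate sum, and let $\Lambda^*$ be its dual. We call the $24$ vectors in $\Lambda$ of squared length $2$ \textit{short}, and the $24$ of squared length $4$ \textit{long}. The long vectors generate $2\Lambda^*$, which contains no short vector. We let $\rho_0,\ldots,\rho_4$ act on $\mathbb{R}^4$ as the reflections in the hyperplanes
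$$y_1=y_2+y_3+y_4,\quad y_4=0,\quad y_3=y_4,\quad y_2=y_3,\quad y_1+y_2=1 .$$
They generate $[3,4,3,3]=\Lambda\rtimes F$, where $F:=\langle\rho_0,\ldots,\rho_3\rangle$ has order $1152$. The toroid $\{3,4,3,3\}_{\mathbf{s}}$, with $s\geq 2$, is obtained by factoring out the lattice
$$\Lambda_{\mathbf{s}}:=\left\{\begin{array}{ll} s\Lambda, & \mbox{if } \mathbf{s}=(s,0,0,0),\\ 2s\Lambda^*, & \mbox{if } \mathbf{s}=(s,s,0,0).\end{array}\right.$$
Its facets are indexed by $P:=\Lambda/\Lambda_{\mathbf{s}}$, and its group is $E:=P\rtimes F$.

The subgroup $B:=\langle\rho_1,\ldots,\rho_4\rangle$ fixes $e_1$ and permutes the eight points $e_1\pm e_i$ of $\Lambda$. We call this set, or any of its images, a \textit{cross}. Let $\{p_i,q_i\}$, $1\leq i\leq 4$, be its opposite pairs, and let $r_i\in B$ be the reflection interchanging $p_i$ and $q_i$. For $p\in\Lambda$, let $x_p$ be the conjugate of $\rho_5$ by the translation through $p$. In $\langle\rho_1,\ldots,\rho_5\rangle=[4,3,3,4]$, the elements $x_{p_i},x_{q_i}$ are the reflections in the walls of the base cube, and
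$$u_i:=x_{p_i}r_i$$
are the unit translations. The type vector of the vertex-figure is $\mathbf{t}=(t^k,0^{4-k})$, where $t\geq 2$ and $k=1,2$ or $4$.

Imposing the relations of both toroids on $K$, we obtain the group $\Gamma=\Gamma_{\mathbf{s},\mathbf{t}}$ generated by $E$ and involutions $x_p$, $p\in P$, subject to
\begin{equation}\label{pres}
e\,x_p\,e^{-1}=x_{ep}\;\;(e\in E),\qquad (x_px_q)^2=1\;\;(p-q \mbox{ short}),\qquad u_1^t\cdots u_k^t=1 .
\end{equation}
The polytope $\mathcal{U}_{\mathbf{s},\mathbf{t}}$ exists if and only if the groups of both toroids embed in $\Gamma$ and meet just in $B$; then $\Gamma$ is its automorphism group \cite[2E16, 4A]{arp}. We note the epimorphisms
\begin{equation}\label{epis}
\Gamma_{\mathbf{s},(t,t,t,t)}\rightarrow\Gamma_{\mathbf{s},(t,t,0,0)}\rightarrow\Gamma_{\mathbf{s},(t,0,0,0)} .
\end{equation}
Let $X$ be the normal subgroup generated by the $x_p$. Since $u_i^2=x_{p_i}x_{q_i}$, we have $\Gamma=X\rtimes E$ when $t$ is even. If also $k=1$, then $X$ is a Coxeter group \cite[12E]{arp}.

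The vectors $\mathbf{t}=(2,0,0,0)$ and $(2,2,0,0)$ give the known infinite families of finite polytopes in \cite[Table 12E1]{arp}, and we set them aside. The finite polytope with $\mathbf{s}=(2,0,0,0)$ and $\mathbf{t}=(2,2,2,2)$ is also known. Our results on the remaining pairs are collected here.

\begin{THM}\label{main}
Suppose that $\mathbf{t}\neq(2,0,0,0),(2,2,0,0)$.

{\rm (a)} If $\mathbf{s}\neq(2,0,0,0)$, then $\Gamma_{\mathbf{s},\mathbf{t}}$ is infinite, except possibly in these $43$ cases:

{\rm (i)} $t=3$, and $\mathbf{s}=(s,0,0,0)$ with $s\leq 8$ or $\mathbf{s}=(s,s,0,0)$ with $s\leq 6$;

{\rm (ii)} $t=5$ or $7$, and $\mathbf{s}=(3,0,0,0)$;

{\rm (iii)} $\mathbf{t}=(2,2,2,2)$, and $\mathbf{s}=(2,2,0,0)$ or $\mathbf{s}=(s,0,0,0)$ with $s\leq 5$.

{\rm (b)} For $\mathbf{s}=(3,0,0,0)$ and $\mathbf{t}=(2,2,2,2)$, the polytope $\mathcal{U}_{\mathbf{s},\mathbf{t}}$ exists and its group has order $2^{32}3^6$.

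{\rm (c)} For $\mathbf{s}=(2,0,0,0)$ and $t\geq 3$, the polytope $\mathcal{U}_{\mathbf{s},\mathbf{t}}$ exists and is finite precisely when $t=4$ or $\mathbf{t}=(5,5,0,0),(5,5,5,5)$.
\end{THM}

This combines Theorems~\ref{tlarge}, \ref{tthree}, \ref{ttwo} and \ref{stwo} below. One pair in (i) is the finite case $\mathbf{s}=\mathbf{t}=(3,0,0,0)$ described in \cite{monsch3}. Thus $41$ pairs are not decided here. As far as we know, the polytope in (b) and the two with $t=5$ in (c) appear in no earlier list.

\section{A Criterion for Infinite Groups}
\label{crit}

We require two results on non-positive curvature.

\smallskip
\noindent
(M) \textit{Moussong's lemma} \cite[Lemma I.7.4]{Dav}. Consider a finite complex of spherical simplices whose edges all have length at least $\pi/2$. Suppose that a set of pairwise adjacent vertices spans a simplex whenever the matrix of cosines of its edge lengths is positive definite. Then the complex is CAT(1).

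\smallskip
\noindent
(D) \textit{Developability} \cite[III.$\mathcal{G}$.2.15]{BH}. A connected, Hausdorff, complete \'etale groupoid of local isometries of a locally CAT(0) space is equivalent to the action of a group on a complete CAT(0) space.

\smallskip
In this section only, $E$ is any finite group acting transitively on a finite set $P$. Suppose that $P$ carries an $E$-invariant graph with two kinds of edges, called short and long. Suppose also that to each long edge $pq$ is attached an involution $r_{pq}=r_{qp}\in E$ which interchanges $p$ and $q$, and that $e\,r_{pq}\,e^{-1}=r_{ep,eq}$ for all $e\in E$. For fixed $t\geq 4$, let $\Gamma_t(E,P)$ be generated by $E$ and involutions $x_p$, $p\in P$, subject to
$$e\,x_p\,e^{-1}=x_{ep},\qquad (x_px_q)^2=1\;\;(pq\mbox{ short}),\qquad (x_pr_{pq})^t=1\;\;(pq\mbox{ long}).$$
Give the short edges length $\pi/2$ and the long edges length $\pi-2\pi/t$. We say that $\sigma\subseteq P$ is \textit{spherical} if its points are pairwise joined and the matrix of cosines of these lengths, with $1$'s on the diagonal, is positive definite.

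\begin{THM}\label{criterion}
Suppose that $P$ is not spherical, and that whenever a spherical set $\sigma$ contains a long edge $pq$, the involution $r_{pq}$ fixes all other points of $\sigma$. Then $\Gamma_t(E,P)$ is infinite.
\end{THM}

\noindent\textbf{Proof}. We imitate the Davis complex of a Coxeter group \cite{Dav}. Let $\sigma$ be spherical. If $pq$ is a long edge in $\sigma$, then by hypothesis each further point of $\sigma$ is joined to $p$ and $q$ by edges of one kind. So $\sigma$ splits into blocks, with long edges inside blocks and short edges between them. A block of $m$ points satisfies $(m-1)\cos(2\pi/t)<1$. Hence there is a convex regular $m$-polytope $\{t,3^{m-2}\}$, namely a segment, $t$-gon, cube, dodecahedron or $120$-cell.

Let $C_\sigma$ be the product of these polytopes, with unit edges. Choose a vertex $v$, and label the edges at $v$ by the points of $\sigma$, so that the angles between them are the prescribed lengths. Let $W_\sigma$ be the product of the symmetry groups of the factors. It is generated by the reflections $x_p$ reversing the edges at $v$, together with the stabilizer $S_\sigma$ of $v$, which is the product of the symmetric groups on the blocks. The $r_{pq}$ with $p,q\in\sigma$ act on $\sigma$ as transpositions and conjugate one another accordingly. They therefore generate a copy of $S_\sigma$ in $E$, and we identify the two groups.

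If $\sigma\subseteq\sigma'$, then $C_\sigma$ is a face of $C_{\sigma'}$, and $W_\sigma$ is a subgroup of $W_{\sigma'}$ which preserves every face containing $C_\sigma$. Moreover,
\begin{equation}\label{proper}
W_\sigma\cap S_{\sigma'}=S_\sigma,\qquad \{w\in W_{\sigma'} : v\in wC_\sigma\}=S_{\sigma'}W_\sigma .
\end{equation}
Glue the cells $C_\sigma$ along these faces, with $C_\emptyset=\{v\}$, and let $U$ be the union of their relative interiors. The simplices of the link $\mathcal{L}$ of $v$ are just the spherical sets. By (M), $\mathcal{L}$ is CAT(1), so $U$ is locally CAT(0). Now $E$ acts on $U$, and $W_\sigma$ acts on the open set $U_\sigma$ formed by the relative interiors of the cells containing $C_\sigma$. The two resulting actions of $S_\sigma$ on $U_\sigma$ agree, again by our hypothesis on the $r_{pq}$.

We combine these actions into a groupoid on $U$. An arrow at a relatively interior point $\xi$ of $C_\sigma$ is a pair $(e,w)\in E\times W_\sigma$, where $(eb,w)$ is identified with $(e,bw)$ for $b\in S_\sigma$. It takes $\xi$ to $e(w\xi)$. Arrows are composed using the isomorphisms $W_\sigma\rightarrow W_{e\sigma}$ induced by $E$. Neighbourhoods of an arrow are obtained by keeping $(e,w)$ fixed and moving $\xi$ in $U_\sigma$. By the first part of (\ref{proper}), distinct arrows at $\xi$ remain distinct nearby. By the second part, a sequence of arrows whose sources and targets converge in $U$ has a convergent subsequence. So the groupoid is Hausdorff. It is complete because its orbit space is compact: each orbit contains a point for which $v$ is a nearest vertex of its cell.

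Since $U$ is contractible, (D) provides a complete CAT(0) space $Z$, a local isometry $U\rightarrow Z$, and compatible actions of $E$ and all the $W_\sigma$ on $Z$. The first relation of $\Gamma_t(E,P)$ holds by construction, and the others hold in the groups of the squares and $t$-gons. Thus $\Gamma_t(E,P)$ acts on $Z$.

If this group were finite, it would fix a point $\eta$. As $x_p$ reverses an edge at $v$, we have $\eta\neq v$. Then $E$ fixes the initial direction of the geodesic from $v$ to $\eta$, and so preserves a simplex of $\mathcal{L}$. By transitivity this simplex is $P$, a contradiction. \hfill$\square$

\medskip
As an example, let the four-group $V_4$ act regularly on itself, with all pairs long and $r_{pq}=pq$. We obtain Coxeter's group \cite{Cox}
\begin{equation}\label{Gttt}
G^{t,t,t}=\langle V_4,h \,|\, h^2=(ha)^t=1 \mbox{ for } 1\neq a\in V_4\rangle .
\end{equation}
For $t\geq 6$ no three points form a spherical set, so that $G^{t,t,t}$ is infinite.

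\section{Vertex-figures with $t\geq 4$}
\label{large}

We return to the notation of Section~\ref{intro} and suppose that $\mathbf{s}\neq(2,0,0,0)$. The least squared length of a non-zero vector in $\Lambda_{\mathbf{s}}$ is $16$, $18$, $32$ or $36$ for
\begin{equation}\label{four}
\mathbf{s}=(2,2,0,0),\;(3,0,0,0),\;(4,0,0,0),\;(3,3,0,0),
\end{equation}
respectively, and is at least $50$ otherwise. Join $p,q\in P$ by a short or long edge if $p-q$ is represented by a short or long vector. No edge is of both kinds. For a long edge, choose representatives differing by a long vector $\delta$, and let $r_{pq}\in E$ be induced by the reflection which interchanges them. This is well defined. Indeed, $\delta$ is unique unless $\mathbf{s}=(2,2,0,0)$, when it may be replaced by $-\delta$; and then the two reflections differ by the translation $2\delta\in\Lambda_{\mathbf{s}}$.

\begin{LEM}\label{edges}
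{\rm (a)} The points $0$ and $(2,1,1,0)$ of $P$ are distinct and not joined.

{\rm (b)} Let $pq$ be a long edge, and let $z$ be joined to both $p$ and $q$. Then $zp$ and $zq$ are of the same kind, unless $\mathbf{s}=(3,0,0,0)$.

{\rm (c)} Whenever $zp$ and $zq$ are of the same kind, $r_{pq}$ fixes $z$.
\end{LEM}

\noindent\textbf{Proof}. Translations in $4\Lambda^*$ preserve squared lengths in $\Lambda$ modulo $8$, and those in $3\Lambda$ preserve them modulo $6$. This gives (a) for the first two vectors in (\ref{four}). For all other $\mathbf{s}$ it follows from $\sqrt6+2<\sqrt{32}$.

For (b) and (c) we may take $p=0$ and $q=2e_1$. Then $z$ is represented by a vector $y=2e_1+y'+\lambda$, where each of $y,y'$ is short or long, and $\lambda\in\Lambda_{\mathbf{s}}$. We have
$$|y|^2-|y'+\lambda|^2=4(y_1-1),\qquad r_{pq}(y)=y-2(y_1-1)e_1 .$$
If $\lambda=0$, these force $y_1=1$ and $|y|=|y'|$, as required. So suppose that $\lambda\neq0$. Since $|\lambda|\leq6$, the vector $\mathbf{s}$ occurs in (\ref{four}). Unless $\mathbf{s}=(3,0,0,0)$, we have $\Lambda_{\mathbf{s}}\subseteq2\Lambda^*$. Then $y\equiv y'\bmod 2\Lambda^*$, which proves (b).

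Now let $|y|=|y'|$. If $s=3$, then $3$ divides $y_1-1$, while $6e_1\in\Lambda_{\mathbf{s}}$. If $s$ is even, then $y_1=\pm1$. For $\mathbf{s}=(2,2,0,0)$ this suffices, as $4e_1\in\Lambda_{\mathbf{s}}$. For $\mathbf{s}=(4,0,0,0)$ we must have $y_1=1$, since $y_1=-1$ would give $|\lambda|\leq\sqrt{12}+2<\sqrt{32}$. \hfill$\square$

\begin{THM}\label{tlarge}
Let $\mathbf{s}\neq(2,0,0,0)$ and $t\geq4$. Then $\Gamma_{\mathbf{s},\mathbf{t}}$ is infinite, except possibly when $\mathbf{s}=(3,0,0,0)$ and $t=5$ or $7$.
\end{THM}

\noindent\textbf{Proof}. By (\ref{epis}) we may take $\mathbf{t}=(t,0,0,0)$, so that $\Gamma=\Gamma_t(E,P)$. If $t$ is even, then $X$ is a Coxeter group, and the pair in Lemma~\ref{edges}(a) gives a branch marked $\infty$. In general, that pair shows that $P$ is not spherical. If $\mathbf{s}\neq(3,0,0,0)$, the other hypothesis of Theorem~\ref{criterion} follows from Lemma~\ref{edges}(b),(c).

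Finally, let $\mathbf{s}=(3,0,0,0)$ and $t\geq8$. A triangle with two long edges and one short edge has cosine determinant $1-2\cos^2(2\pi/t)\leq0$. It lies in no spherical set, so Lemma~\ref{edges}(c) again applies. \hfill$\square$

\medskip
In particular, the universal polytopes $\mathcal{U}_{K^p}$ of \cite{monsch3} are infinite for $p\geq5$, as was conjectured.

\section{Small Vertex-figures}
\label{small}

\subsection{The case $t=3$}

Here the polygons are triangles, and (M) is not available. Instead we use a representation in $\mathbb{H}^8$ and fill in a cusp. The filling is a version of the Gromov--Thurston $2\pi$ construction; compare \cite{FM}.

\begin{THM}\label{tthree}
Let $t=3$. If $\mathbf{s}=(s,0,0,0)$ with $s\geq9$, or $\mathbf{s}=(s,s,0,0)$ with $s\geq7$, then $\Gamma_{\mathbf{s},\mathbf{t}}$ is infinite.
\end{THM}

\noindent\textbf{Proof}. Consider the lattice with basis $c,a_i,b_i$ ($1\leq i\leq4$), all of squared length $2$, where $c\cdot a_i=a_i\cdot b_i=-1$ and all other products vanish. It has signature $(8,1)$, and the nine reflections generate a Coxeter group $Y$ acting discretely on $\mathbb{H}^8$. Send $\rho_0,\rho_1,\rho_5$ to the reflections with roots $c,a_1,b_4$, and send $\rho_2,\rho_3,\rho_4$ to the permutations $(1\,2),(2\,3),(3\,4)$ of the indices. This defines a homomorphism of $K$ onto $\overline{K}=Y\rtimes S_4$. One $u_i$ maps to the product of the reflections with roots $b_4$ and $a_4$, so every $u_i^3$ maps to $1$. By (\ref{epis}), it is enough to show that $\overline{K}$ is infinite modulo the normal closure of $\Lambda_{\mathbf{s}}$.

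The vectors
$$\delta=2c+a_1+a_2+a_3+a_4,\qquad \delta'=3c+\sum_{i\leq3}(2a_i+b_i)$$
are primitive and isotropic, and they lie in the closed fundamental chamber of $Y$. Hence they are inequivalent under $\overline{K}$. The stabilizer of $\delta$ is $\widetilde{D}_4\rtimes S_4=\Lambda\rtimes F$, and that of $\delta'$ contains the infinite group $\widetilde{E}_6$ (see \cite[5.13]{humph}). On the hyperboloid $\xi\cdot\xi=-1$, attach to each image $\eta$ of $\delta$ or $\delta'$ the horoball $|\xi\cdot\eta|\leq1/\sqrt2$. Two distinct images $\eta,\eta'$ have a non-zero integral product, and $|\xi\cdot\eta|\,|\xi\cdot\eta'|\geq|\eta\cdot\eta'|/2$. So the horoballs have disjoint interiors.

On the horosphere at $\delta$, the consecutive parallel mirrors $a_1^\perp$ and $(\delta-a_1)^\perp$ are at distance $1/2$. In the coordinates of Section~\ref{intro}, the corresponding mirrors are at distance $1$. Thus the horosphere splits as $\mathbb{R}^4\times\mathbb{R}^3$, where $\Lambda\rtimes F$ acts on the first factor in the standard way, scaled by $1/2$. Every non-trivial element of $\Lambda_{\mathbf{s}}$ therefore moves each point by at least $\ell$, where $\ell=s/\sqrt2$ or $\ell=s$ in the two cases. Our hypothesis says that $\ell>2\pi$.

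Let $M$ be the flat manifold obtained from this horosphere by factoring out $\Lambda_{\mathbf{s}}$, with metric $dm^2$. After scaling by $2\pi/\ell$ it is CAT(1), since triangles of perimeter less than $2\pi$ lift to Euclidean space. The horoball modulo $\Lambda_{\mathbf{s}}$ has metric $dr^2+e^{2r}dm^2$, for $r\leq0$. We replace it by the cone
$$dr^2+f(r)^2dm^2,\qquad r_0\leq r\leq0,$$
where $f$ is smooth, increasing and convex, equal to $e^r$ near $0$ and to $(2\pi/\ell)(r-r_0)$ near $r_0$. Such $r_0$ and $f$ exist because $2\pi/\ell<1$. Away from the apex the sectional curvatures lie between $-f''/f$ and $-(f'/f)^2$, so they are non-positive. Near the apex we have the Euclidean cone over a CAT(1) space, which is CAT(0) \cite[II.3.14]{BH}.

The finite group $E$ acts on this cone. Use the quotient to replace the cusp of $\mathbb{H}^8/\overline{K}$ at $\delta$. The result is a complete, locally CAT(0) orbispace. By (D), we obtain an action of $\overline{K}$ on a complete CAT(0) space $Z$, in which $\Lambda_{\mathbf{s}}$ acts trivially. A small horoball at $\delta'$ is convex and has not been altered. It maps to $Z$ by a local isometry, and hence embeds \cite[II.4.14]{BH}. Thus $\widetilde{E}_6$ acts faithfully on $Z$. \hfill$\square$

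\subsection{The case $\mathbf{t}=(2,2,2,2)$}

The lattice for this toroid contains $(4,0,0,0)$. So $\Gamma=X\rtimes E$, where $X$ has the following defining relations: the involutions $x_p,x_q$ commute whenever $p-q$ is short or long, and the product of the $x_p$ over each cross is $1$.

\begin{THM}\label{ttwo}
Let $\mathbf{t}=(2,2,2,2)$.

{\rm (a)} If $\mathbf{s}=(s,0,0,0)$ with $s\geq6$, or $\mathbf{s}=(s,s,0,0)$ with $s\geq3$, then $\Gamma_{\mathbf{s},\mathbf{t}}$ is infinite.

{\rm (b)} If $\mathbf{s}=(3,0,0,0)$, then $\mathcal{U}_{\mathbf{s},\mathbf{t}}$ exists and has group $\mathbb{Z}_2^{25}\rtimes E$, of order $2^{32}3^6$.
\end{THM}

\noindent\textbf{Proof}. For a short vector $\alpha$, the map $p\mapsto p\cdot\alpha$ takes $P$ onto $\mathbb{Z}_n$, where $n=s$ or $2s$ for the two kinds of $\mathbf{s}$. Let $R_n$ be the right-angled Coxeter group with generators $\xi_j$, $j\in\mathbb{Z}_n$, in which $\xi_j$ commutes with $\xi_{j\pm1}$ and $\xi_{j\pm2}$. On short or long vectors $\alpha$ takes values of size at most $2$. On a cross it takes three consecutive values, with multiplicities $2,4,2$. Hence $x_p\mapsto\xi_{p\cdot\alpha}$ defines an epimorphism $X\rightarrow R_n$. For $n\geq6$ the subgroup $\langle\xi_0,\xi_3\rangle$ is infinite, which proves (a).

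In (b) we have $P=\mathbb{Z}_3^4$. The short vectors are those of weight $2$, and the long vectors are those of weight $1$ or $4$. The cross centred at $(1,1,1,0)$ has just three points of weight $3$, namely $(-1,1,1,0)$, $(1,-1,1,0)$ and $(1,1,-1,0)$. So $x_0$ commutes with the product of the corresponding generators. These points and $(-1,-1,-1,0)$ give four commuting involutions. By symmetry, $x_0$ commutes with the product of any three of them, and hence with each. As $F$ is transitive on the vectors of weight $3$, the group $X$ is abelian.

Thus $X$ is the quotient of the group algebra $\mathbb{Z}_2[P]$ by the ideal generated by the crosses. Let $\omega$ be a primitive cube root of unity in characteristic $2$. The character $p\mapsto\omega^{p\cdot y}$ vanishes on the cross at $e_1$ just when $y$ has even weight. It therefore vanishes on all crosses just when the whole $F$-orbit of $y$ has even weight, that is, when $y$ has weight $0$ or $2$. There are $25$ such $y$, so $|X|=2^{25}$.

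Finally, suppose that the product of the $x_p$ over some subset of the cross at $e_1$ is trivial. Using the maps to $R_3=\mathbb{Z}_2^3$ for all $\alpha$, we see that the subset contains $e_1\pm e_i$ if and only if it contains $e_1\pm e_j$, for $i\neq j$ and all choices of signs. So it is empty or the whole cross. Hence $\langle\rho_1,\ldots,\rho_5\rangle$ has image $\mathbb{Z}_2^7\rtimes B$. This has the order of the group of $\{4,3,3,4\}_{(2,2,2,2)}$ and meets $E$ in $B$. \hfill$\square$

\section{The Facets $\{3,4,3,3\}_{(2,0,0,0)}$}
\label{smallest}

Now $P=\Lambda/2\Lambda$ has $16$ points. They fall into four \textit{classes} modulo $2\Lambda^*$, represented by $e_1+e_4$, $e_1+e_3$, $e_1+e_2$ and $0$, in this order. Points in one class differ by a long vector, and points in different classes by a short one. Hence $X$ is the product of four commuting subgroups $X_1,\ldots,X_4$, one for each class.

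The generators $\rho_2,\rho_3,\rho_4$ permute the classes as $(1\,2),(2\,3),(3\,4)$, each fixing two classes pointwise. We use them to identify the classes with one another. Number the points $0$, $2e_1$, $(1,1,1,1)$, $(1,1,1,-1)$ of the last class by $1,2,3,4$, and put $g'=(1\,2)$, $g=(2\,3)$, $g''=(3\,4)$. Then $E$ acts on $P$ as a subgroup of $S_4\wr S_4$, with
\begin{equation}\label{wreath}
\rho_0=(g,g,g,g),\qquad\rho_1=(g',g'',g'',g'').
\end{equation}
The kernel of this action is generated by the central element $-1$ of $F$.

Suppose that $\Delta$ is a group containing $S_4$ and an involution $h$ which commutes with $g$ and $g''$. Then $\rho_5\mapsto(1,1,1,h)$ extends (\ref{wreath}) to a homomorphism $K\rightarrow\Delta\wr S_4$. Put $a:=g'g''$. Taking $p_4=0$, we find that $u_4$ maps to $(g'',g'',g'',hg')$. So, with the $u_i$ suitably numbered,
\begin{equation}\label{transl}
u_1^{n_1}\cdots u_4^{n_4}\;\mapsto\;\big((ha)^{n_i}(g'')^{n}\big)_{1\leq i\leq4},\qquad n=n_1+\cdots+n_4 .
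\end{equation}
If $(ha)^t=1$, the homomorphism therefore factors through $\Gamma_{\mathbf{s},(t,t,0,0)}$.

\begin{THM}\label{stwo}
Let $\mathbf{s}=(2,0,0,0)$ and $t\geq3$.

{\rm (a)} If $t=3$, or if $t$ is odd and $\mathbf{t}=(t,0,0,0)$, then $\mathcal{U}_{\mathbf{s},\mathbf{t}}$ does not exist.

{\rm (b)} In all other cases with $t\geq6$, the group $\Gamma_{\mathbf{s},\mathbf{t}}$ is infinite.

{\rm (c)} If $t=4$, then $\mathcal{U}_{\mathbf{s},\mathbf{t}}$ exists and is finite.

{\rm (d)} If $\mathbf{t}=(5,5,0,0)$ or $(5,5,5,5)$, then $\mathcal{U}_{\mathbf{s},\mathbf{t}}$ exists and is finite. The non-abelian composition factors of its group are four copies of $PSL_2(11)$.
\end{THM}

\noindent\textbf{Proof}. For every $\mathbf{t}$ we have $(u_1u_2u_3u_4)^t=1$. Here $u_1u_2u_3u_4=x_{p_1}x_{p_2}x_{p_3}x_{p_4}r_1r_2r_3r_4$, and $r_1r_2r_3r_4$ acts on $P$ as $(a,a,a,a)$. Let this relation and its $F$-conjugates act on $X_4$ by conjugation. We see that $x_0$ and the four-group $V_4\leq S_4$ induce automorphisms of $X_4$ satisfying (\ref{Gttt}). Hence
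\begin{equation}\label{inner}
X_4/Z(X_4)\mbox{ is a normal subgroup of a quotient of }G^{t,t,t}.
\end{equation}

(a) The group $G^{3,3,3}$ is trivial, being the quotient of $[3,3]$ by the cube of an element of period $4$. So for $t=3$ the group $X_4$ is abelian and $u_4^4=1$, which is false in the group of the toroid. If $t$ is odd and $u_4^t=1$, then $r_4\in X_4$, so that $r_4$ centralizes $X_1$. But $r_4$ moves points in the first class. Thus two of the generators of $X_1$ coincide, and by symmetry $u_4^2=1$. Again the toroid collapses.

(b) If $t$ is even and $\mathbf{t}=(t,0,0,0)$, then $X_4$ is the infinite Coxeter group on four generators with all branches marked $t/2\geq3$. For $\mathbf{t}=(t,t,0,0)$ take $\Delta=G^{t,t,t}\rtimes S_3$, where $S_3$ acts naturally on $V_4$ and fixes $h$. The image of $X_4$ has index at most $4$ in $G^{t,t,t}$, which is infinite by Section~\ref{crit}. Now apply (\ref{epis}).

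(c) For the $24$ pairs $p,q$ lying in a common class, put $\zeta_{pq}=(x_px_q)^2$. The toroid relations express each $\zeta_{pq}$ by elements from other classes, so it is central and has period at most $2$. Thus $X$ is obtained from the central extension of $\mathbb{Z}_2^{16}$ by $\langle\zeta_{pq}\rangle=\mathbb{Z}_2^{24}$ by factoring out the span of these relations. In particular, it is finite. For $\mathbf{t}=(4,4,0,0)$, each relation in the span has even length. For $\mathbf{t}=(4,4,4,4)$, its lengths in the four classes have equal parity. So the four $\zeta_{pq}$ belonging to a cross, one in each class, satisfy only the relations of the toroid. This is also clear for $\mathbf{t}=(4,0,0,0)$. As $\Gamma=X\rtimes E$, the polytope exists.

(d) By \cite{Cox}, $G^{5,5,5}\simeq PSL_2(11)$. So by (\ref{inner}) each $X_i$ is finite modulo its centre. By Schur's theorem its commutator subgroup is finite, and since it is generated by four involutions, $X_i$ is finite. Hence $\Gamma$ is finite.

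For existence we construct a representation over the algebraic closure of $\mathbb{Z}_{11}$. Let $m_1,m_2,m_3$ be anticommuting $2\times2$ matrices with square $1$, and put
$$g'=-\frac{m_1+m_2}{\sqrt2},\quad g=\frac{m_2-m_3}{\sqrt2},\quad g''=\frac{m_1-m_2}{\sqrt2},\quad h=\frac{m_1+m_2+m_3}{\sqrt3}.$$
These are involutions with $(gg')^3=(gg'')^3=1$. Moreover, $g''$ anticommutes with $g'$, and $h$ anticommutes with $g$ and $g''$. Thus $g',g,g''$ generate $S_4$ in $\Delta=PGL_2$. The matrix $ha$ has $\mbox{tr}^2/\det=4/3=5$. This is a root of $z^2-3z+1$ modulo $11$, so $ha$ has period $5$ in $\Delta$.

On a tensor product of five planes, let $\rho_2,\rho_3,\rho_4$ permute the first four factors, and put
$$\rho_0=g\otimes g\otimes g\otimes g\otimes m_1,\quad \rho_1=g'\otimes g''\otimes g''\otimes g''\otimes m_1,\quad \rho_5=1\otimes1\otimes1\otimes h\otimes m_3 .$$
These satisfy the Coxeter relations of $K$; the fifth factor serves to make $\rho_5$ commute with $\rho_0$ and $\rho_1$. By (\ref{wreath}) and (\ref{transl}), the translation lattices for $\mathbf{s}$ and for $(5,5,0,0)$ act by scalars. Each of these lattices is generated by a single conjugacy class containing three vectors $\beta,\beta',\beta+\beta'$. So the scalars are $1$, and we have a representation of $\Gamma_{\mathbf{s},(5,5,0,0)}$.

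The central element of $F$ is $(\rho_0w)^3$, where
$$w=\rho_1\cdot\rho_2\rho_1\rho_2\cdot\rho_3\rho_2\rho_1\rho_2\rho_3\;\mapsto\;-\,g'\otimes g'\otimes g'\otimes g''\otimes m_1 .$$
It acts as $-1$, so $E$ is faithfully represented. Next suppose that $u=u_1^{n_1}\cdots u_4^{n_4}$ acts like an element of $E$. By (\ref{transl}), each $(ha)^{n_i}$ lies in $S_4$, so $5$ divides $n_i$. The fifth tensor factor shows that $n_1+\cdots+n_4$ is even. Hence $u$ lies in the lattice for $(5,5,0,0)$. It follows that the group of this toroid embeds and meets $E$ in $B$.

For $(5,5,5,5)$, we take the product of this representation with the homomorphism $K\rightarrow F/\{\pm1\}$ which kills $\rho_5$ and $\Lambda$. The latter is trivial on $u$ just when all the $n_i$ have the same parity. If $u$ acts like an element of $E$ in the product, then that element is trivial, by the previous paragraph. So $u$ lies in the lattice for $(5,5,5,5)$, and this polytope exists too.

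In both cases $X_4$ is non-abelian. The last assertion now follows from (\ref{inner}), since $E$ is solvable. \hfill$\square$

\section{An Application to the Type $\{3,3,4,3,3\}$}
\label{other}

The group $H=[3,3,4,3,3]$ is commensurable with $K$. This lets us transfer some of our results, including those for small toroids.

\begin{THM}\label{typeH}
Let $\mathbf{t}=(t,0,0,0)$ or $(t,t,0,0)$, where $t\geq5$, and suppose that $s$ and $t$ are not coprime. Then the quotient of $H$ by the relations for facets $\{3,3,4,3\}_{\mathbf{t}}$ and vertex-figures $\{3,4,3,3\}_{(s,s,0,0)}$ is infinite.
\end{THM}

\noindent\textbf{Proof}. Let $W$ be the Coxeter group whose diagram is a star with five leaves. Omitting the $i$-th leaf gives a subgroup $W_i$ of type $\widetilde{D}_4$, with translation lattice $Q_i$. Comparing presentations, we have $K=W\rtimes(S_3\times S_2)$ and $H=W\rtimes S_4$, where the symmetric groups permute the leaves.

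Put $d=\gcd(s,t)$. The kernel of $K\rightarrow\Gamma_{(d,0,0,0),(t,t,0,0)}$ is the normal closure $N$ in $W$ of $tQ_1,tQ_2,tQ_3,dQ_4$ and $dQ_5$. By Theorems~\ref{tlarge} and \ref{stwo}(b), $W/N$ is infinite.

In $H$ the facet group is $W_4\rtimes S_3$, with translation lattice $Q_4$. The vertex-figure group is $W_5\rtimes S_4$, and $Q_5$ is its lattice of type $(1,1,0,0)$. So the given relations lie in the normal closure in $W$ of $tQ_1,\ldots,tQ_4$ and $sQ_5$. This subgroup is normal in $H$ and is contained in $N$. \hfill$\square$

\medskip
For example, no universal polytope with vertex-figures $\{3,4,3,3\}_{(2,2,0,0)}$ and even $t\geq6$ is finite. By contrast, Pasechnik's finite example \cite{Pas} is dual to the one with $\mathbf{t}=(3,0,0,0)$.

Our methods stop short of a full classification. We have not decided the $41$ pairs remaining in Theorem~\ref{main}(a), and Theorem~\ref{ttwo}(b) suggests that more of them may give finite polytopes. For the type $\{3,3,4,3,3\}$, Theorem~\ref{typeH} says nothing about coprime parameters.

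\end{document}
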